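\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Rn}{\mathbb{R}^N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dx}{\,{\rm d}x}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Liouville properties for the $(p,q)$ Laplacian: a short proof]{A short proof of the Liouville properties \\ for inequalities with $(p,q)$ Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Liouville theorems of Bhakta, Biswas and Filippucci for the $(p,q)$-Laplacian, $1<q<p$. The first concerns
\begin{equation*}
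-\Delta_pu-\Delta_qu\geq u^{s-1}\quad\text{in an exterior domain of }\Rn,\qquad s>1,
\end{equation*}
which has a nontrivial nonnegative solution exactly when $q<N$ and $s>q_*=\frac{q(N-1)}{N-q}$. The second concerns
\begin{equation*}
-\Delta_pu-\Delta_qu\geq u^{s}|\nabla u|^m\quad\text{in }\Rn,\qquad q<N,\quad s,m\geq0,
\end{equation*}
whose nonnegative solutions are all constant exactly when $s(N-q)+m(N-1)\leq N(q-1)$.

Both follow from the fact that $\min_{|x|=r}u$ cannot decrease. We prove this by evaluating the inequality at one point, where an explicit radial barrier touches $u$ from below. No capacity estimate, iteration or regularity theory is used, and the critical exponents need no separate treatment. The proof also covers the cases $s=q_*\leq p$ and $q-1<m\leq p-1$, which those authors left open.
\end{abstract}

\maketitle

\section{Introduction}

The Liouville property for the inequality $-\Delta_qu\geq u^{s-1}$, with $1<q<N$ and $s>1$, is governed by the Serrin exponent
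$$q_*=\frac{q(N-1)}{N-q}.$$
Positive solutions exist if and only if $s>q_*$, both in $\Rn$ and in \emph{exterior domains}, that is, connected open sets containing $\{|x|>R_0\}$ for some $R_0$. We refer to Mitidieri and Pohozaev \cite{MP}, Bidaut-V\'eron and Pohozaev \cite{BP}, and Serrin and Zou \cite{SZ}. The right-hand side $u^s|\nabla u|^m$ was treated with the nonlinear capacity method in \cite{MP} and by Filippucci \cite{F}.

A second line of work applies the maximum principle to the spherical minimum
$$M(r)=\min_{|x|=r}u(x).$$
Cutr\`i and Leoni \cite{CL} combined Hadamard's three-spheres theorem with radial test functions, adding a logarithmically corrected barrier in the critical case. Armstrong and Sirakov \cite{AS} developed a maximum principle method for a wide class of operators. Reductions to radial problems are used by Alarc\'on, Garc\'ia-Meli\'an and Quaas \cite{AGQ} and, for the Laplacian with a gradient factor, by Burgos-P\'erez, Garc\'ia-Meli\'an and Quaas \cite{BGQ}, who classify supersolutions by the behavior of $M$. The present paper belongs to this second line.

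We fix $1<q<p$ and consider the nonhomogeneous operator
$$\cL u:=-\Delta_pu-\Delta_qu=-\operatorname{div}A(\nabla u),\qquad A(\xi)=|\xi|^{p-2}\xi+|\xi|^{q-2}\xi .$$
Bhakta, Biswas and Filippucci \cite{BBF} showed that the thresholds for
\begin{equation}\label{Ps}
\cL u\geq u^{s-1}
\end{equation}
and for
\begin{equation}\label{Psm}
\cL u\geq u^{s}|\nabla u|^m
\end{equation}
are dictated by the smaller exponent $q$. Their proof depends on the range of the parameters. It uses capacity estimates when $s>p$ in \eqref{Ps} or $m>p-1$ in \eqref{Psm}, further integral estimates in the critical cases, and an iteration of lower bounds in the other ranges treated.

The later work known to us is based on integral estimates. Zhao \cite{Z1} and Wang, Xiong and Zhao \cite{WXZ} study \eqref{Ps} with a potential on complete manifolds, for $s>p$. Ghergu \cite[Section 5]{G} treats a weighted form of \eqref{Ps} in exterior domains, again for $s>p$, and reaches the critical case through a logarithmic lower bound. Zhao \cite{Z2} studies \eqref{Psm} on manifolds, allowing negative exponents, by a test function argument which leaves out the strip $q-1\leq s+m\leq p-1$.

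Our purpose is to prove all the Liouville theorems of \cite{BBF} by one elementary argument. We use the same classes of solutions.

\begin{defi}\label{def}
Let $\Omega\subset\Rn$ be open and $f\in C(\Omega)$. A solution of $\cL u\geq f$ in $\Omega$ is a function $u\in C(\Omega)\cap W^{1,p}_{loc}(\Omega)$ such that
\begin{equation}\label{weak}
\int_\Omega A(\nabla u)\cdot\nabla\varphi\dx\geq\int_\Omega f\varphi\dx\qquad\text{for all } 0\leq\varphi\in C^1_c(\Omega).
\end{equation}
For \eqref{Ps} and \eqref{Psm} we take $f$ to be the right-hand side, and if $m>0$ we also require $u\in C^1(\Omega)$. A power with exponent zero is read as $1$. Thus $f$ is always continuous.
\end{defi}

We begin with $(p,q)$-superharmonic functions. The first statement is \cite[Theorem 1.1]{BBF}.

\begin{thm}\label{t:super}
If $q\geq N$, then every nonnegative solution of $\cL u\geq0$ in $\Rn$ is constant.
\end{thm}

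It is a consequence of the following form of Hadamard's theorem, which is classical for homogeneous operators (see \cite{PW,CL}, and compare \cite[Lemma 1.2]{BBF}).

\begin{lemma}\label{l:had}
Let $R_0\geq0$ and let $u\geq0$ solve $\cL u\geq0$ in $\{|x|>R_0\}$.
\begin{enumerate}
\item[(i)] If $q<N$, then $r^{\frac{N-q}{q-1}}M(r)$ is nondecreasing on $(R_0,\infty)$.
\item[(ii)] If $q\geq N$, then $M$ is nondecreasing on $(R_0,\infty)$.
\end{enumerate}
\end{lemma}

The main step of the paper is that a critical or subcritical source term restores conclusion (ii) when $q<N$.

\begin{lemma}\label{l:key}
Let $q<N$, $s,m\geq0$ and
\begin{equation}\label{range}
s(N-q)+m(N-1)\leq N(q-1).
\end{equation}
Let $R_0\geq0$ and let $u\geq0$ solve \eqref{Psm} in $\{|x|>R_0\}$. Then $M$ is nondecreasing on $(R_0,\infty)$.
\end{lemma}

The closest result is \cite[Lemma 1.3]{BBF}, where the bounds $u\geq C_\eps|x|^{-\eps}$, for every $\eps>0$, are obtained by iteration when $u>0$, $m\leq q-1$ and \eqref{range} is strict. Instead of improving a lower bound, we use the single barrier defined by
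\begin{equation}\label{barrier}
v'(r)=-\lambda\Big[r\Big(1-\frac1T\log\frac r{r_0}\Big)\Big]^{-\frac{N-1}{q-1}},\qquad r_0\leq r<r_0e^T.
\end{equation}
This is the slope of the fundamental solution of $\Delta_q$, with $r$ multiplied by the usual logarithmic cut-off. The barrier starts almost flat and falls to $-\infty$ at a finite radius. So if $M$ decreases somewhere, a vertical translate of $v$ touches $u$ from below. At the contact point Lemma~\ref{l:had} bounds $u$ from below in terms of $|v'|$, and the source term then exceeds $\cL v$ as soon as $T$ is large.

The next two theorems describe \eqref{Ps} completely.

\begin{thm}\label{t:power}
Let $\Omega$ be an exterior domain and $q<N$. If $1<s\leq q_*$, then every nonnegative solution of \eqref{Ps} in $\Omega$ vanishes identically. If $s>q_*$, then \eqref{Ps} has a positive solution in $\Omega$.
\end{thm}

\begin{thm}\label{t:qN}
Let $\Omega$ be an exterior domain, $q\geq N$ and $s>1$. Then every nonnegative solution of \eqref{Ps} in $\Omega$ vanishes identically.
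\end{thm}

Theorem~\ref{t:power} contains Theorems 1.4 and 1.7 and Corollary 1.5 of \cite{BBF}, and adds the case $s=q_*\leq p$. Theorem~\ref{t:qN} is \cite[Theorem 1.6]{BBF}. Our last theorem concerns the gradient nonlinearity.

\begin{thm}\label{t:grad}
Let $q<N$ and $s,m\geq0$. If \eqref{range} holds, then every nonnegative solution of \eqref{Psm} in $\Rn$ is constant. If \eqref{range} fails, then \eqref{Psm} has a positive nonconstant solution in $\Rn$.
\end{thm}

This contains Theorems 1.8 and 1.9 of \cite{BBF}. It adds the range $q-1<m\leq p-1$, and equality in \eqref{range} for $m\leq q-1$. Of these additional cases, those with $s+m>p-1$ were already obtained for positive solutions in \cite[Corollary 1.6]{Z2}.

Section 2 contains the only comparison lemma that we need. Lemma~\ref{l:had} and Theorem~\ref{t:super} are proved in Section 3, and Theorem~\ref{t:qN} in Section 4. In Section 5 we prove Lemma~\ref{l:key} and deduce Theorems~\ref{t:grad} and~\ref{t:power}. No result from the works cited above is used in the proofs.

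\section{Preliminary}

We write $v(x)=v(r)$, $r=|x|$, for radial functions. Let $a(t)=|t|^{p-2}t+|t|^{q-2}t$, an increasing homeomorphism of $\mathbb R$. Then $A(\nabla v)=a(v')x/r$ and
\begin{equation}\label{rad1}
\cL v=-r^{1-N}\big(r^{N-1}a(v')\big)'.
\end{equation}
If $y=-v'>0$, this becomes
\begin{equation}\label{rad2}
\cL v=\sum_{j\in\{p,q\}}y^{j-1}\Big(\frac{N-1}r+(j-1)\frac{y'}y\Big).
\end{equation}

The next lemma is a version of the standard argument showing that weak supersolutions are viscosity supersolutions; compare \cite{JLM} and \cite[Lemma 2.3]{BBF}.

\begin{lemma}\label{l:touch}
Let $u$ solve $\cL u\geq f$, with $f$ continuous, in an open set containing $K=\{r_0\leq|x|\leq r_1\}$, where $0<r_0<r_1$. Let $v$ be radial, with $v$ and $a(v')$ in $C^1[r_0,r_1]$. If the minimum of $M-v$ over $[r_0,r_1]$ is attained at neither endpoint, then $u-v$ attains its minimum over $K$ at some interior point $\bar x$ such that
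$$f(\bar x)\leq\cL v(\bar x).$$
In particular, if $\cL v<f$ in $K$, then $M-v$ attains its minimum at an endpoint.
\end{lemma}

\begin{proof}
Let $\mu=\min_K(u-v)=\min_{[r_0,r_1]}(M-v)$. If the conclusion fails, all minimum points of $u-v$ lie in the open set $U=\{r_0<|x|<r_1:\ \cL v<f\}$. By compactness, $\{x\in K: u-v\leq\mu+\eps\}\subset U$ for some $\eps>0$. Hence $w=(\mu+\eps-u+v)_+$, extended by zero outside $K$, is a nonzero $W^{1,p}$ function with compact support in $U$. Since $A(\nabla u)\in L^{p/(p-1)}_{loc}$, mollification shows that $w$ is admissible in \eqref{weak}. Therefore
$$0<\int_U(f-\cL v)\,w\dx\leq-\int_{\{w>0\}}\big(A(\nabla u)-A(\nabla v)\big)\cdot(\nabla u-\nabla v)\dx\leq0,$$
where the last inequality holds because $A$ is the gradient of a convex function. This is a contradiction.
\end{proof}

\section{$(p,q)$-superharmonic functions}

\begin{lemma}\label{l:three}
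Let $u\geq0$ solve $\cL u\geq0$ in an open set containing $\{r_0\leq|x|\leq r_1\}$, where $0<r_0<r_1$. If $\theta>0$ and $\theta\geq\frac{N-q}{q-1}$, then
\begin{equation}\label{three}
M(r)\geq r_0^{\theta}M(r_0)\,\big(r^{-\theta}-r_1^{-\theta}\big)\qquad\text{for } r_0\leq r\leq r_1.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $M(r_0)>0$. Let $v=M(r_0)(r_0/r)^\theta$. Since $N-1\leq(q-1)(\theta+1)<(p-1)(\theta+1)$, formula \eqref{rad2} gives $\cL v<0$. By Lemma~\ref{l:touch}, $M-v\geq\min\{0,M(r_1)-v(r_1)\}\geq-v(r_1)$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{l:had}]
Letting $r_1\to\infty$ in \eqref{three}, we get $r^\theta M(r)\geq r_0^\theta M(r_0)$ for $r\geq r_0>R_0$. Take $\theta=\frac{N-q}{q-1}$ if $q<N$, and let $\theta\to0$ if $q\geq N$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:super}]
As in \cite{BBF}, we shrink the inner sphere to a point. By Lemma~\ref{l:had}(ii) with $R_0=0$,
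\begin{equation}\label{center}
u(x)\geq M(|x|)\geq\lim_{r\to0}M(r)=u(0)\qquad\text{for all }x\neq0.
\end{equation}
The same holds for every translate of $u$. So every point is a minimum point of $u$, and $u$ is constant.
\end{proof}

\section{Power nonlinearities in exterior domains}

The following lemma reduces the Liouville property for \eqref{Ps} to the monotonicity of $M$.

\begin{lemma}\label{l:ext}
Let $s>1$ and let $u\geq0$ solve \eqref{Ps} in an exterior domain $\Omega\supset\{|x|>R_0\}$. If $M$ is nondecreasing on $(R_0,\infty)$, then $u\equiv0$ in $\Omega$.
\end{lemma}

\begin{proof}
Suppose $u\not\equiv0$. If $u(z)>0$ and $\overline{B_{r_1}(z)}\subset\Omega$, then \eqref{three}, applied to $u(z+\cdot)$ with $r_0$ arbitrarily small, shows that $u>0$ in $B_{r_1}(z)$. Hence the open set $\{u>0\}$ is also closed in $\Omega$, and so $u>0$ in $\Omega$.

Fix $r_0>R_0$. For $|x|\geq r_0$ we have $u^{s-1}\geq M(r_0)^{s-1}>Nc$ with some $c>0$. Given $b>0$, put
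$$v(r)=\int_{r_0}^ra^{-1}\big(b\,t^{1-N}-ct\big)\,{\rm d}t,\qquad r\geq r_0.$$
By \eqref{rad1}, $\cL v=Nc<u^{s-1}$. Moreover $v(r_0)=0$ and $v(r)\to-\infty$ as $r\to\infty$. Lemma~\ref{l:touch} on $[r_0,r_1]$, with $r_1$ large, gives $M\geq v$. In particular,
$$M(2r_0)\geq v(2r_0)\geq r_0\,a^{-1}\big(b(2r_0)^{1-N}-2cr_0\big),$$
which is false for large $b$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:qN}]
Combine Lemma~\ref{l:had}(ii) with Lemma~\ref{l:ext}.
\end{proof}

\section{Gradient nonlinearities}

\begin{proof}[\bf Proof of Lemma~\ref{l:key}]
Set $\theta=\frac{N-q}{q-1}>0$ and $k=\theta+1=\frac{N-1}{q-1}$, so that \eqref{range} reads
\begin{equation}\label{range2}
s\theta+mk\leq N.
\end{equation}
Suppose that $M(r_1)<M(r_0)$ for some $R_0<r_0<r_1$. Fix $\lambda>0$ such that
$$\lambda\,(r_1-r_0)(2/r_0)^k<M(r_0)-M(r_1).$$
For $T\geq2\log(r_1/r_0)$ and $r_0\leq r<r_0e^T$ define, as in \eqref{barrier},
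$$\rho(r)=r\Big(1-\frac1T\log\frac r{r_0}\Big),\qquad y=\lambda\rho^{-k},\qquad v(r)=-\int_{r_0}^ry(t)\,{\rm d}t.$$
Then $0<\rho\leq r$ and $y'/y=-k/r+k/(T\rho)$. Since $N-1=(q-1)k<(p-1)k$, formula \eqref{rad2} gives
\begin{equation}\label{Lv}
\cL v\leq\frac{k(p-1)}{T\rho}\,\big(y^{p-1}+y^{q-1}\big).
\end{equation}

\smallskip\noindent\emph{The contact point.}
On $[r_0,r_1]$ we have $\rho\geq r_0/2$. By the choice of $\lambda$,
$$(M-v)(r_1)<M(r_0)=(M-v)(r_0).$$
Since $\rho$ has a simple zero at $r_0e^T$ and $k>1$, we have $v(r)\to-\infty$ as $r\uparrow r_0e^T$. Hence $(M-v)(r_2)>M(r_0)$ for some $r_2\in(r_1,r_0e^T)$. Lemma~\ref{l:touch} on $[r_0,r_2]$ now provides a minimum point $\bar x$ of $u-v$, with $\bar r=|\bar x|\in(r_0,r_2)$, such that
\begin{equation}\label{contact}
u(\bar x)^s\,y(\bar r)^m\leq\cL v(\bar x).
\end{equation}
Here we used that, if $m>0$, then $u\in C^1$ and so $\nabla u(\bar x)=\nabla v(\bar x)$. Since $v\leq0$, we also have $u(\bar x)=M(\bar r)\leq(M-v)(\bar r)<M(r_0)$.

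\smallskip\noindent\emph{The size of $u$ at the contact point.}
For $r_0<t<\bar r$, the minimality of $\bar r$ and Lemma~\ref{l:had}(i) give
$$v(t)-v(\bar r)\leq M(t)-M(\bar r)\leq\big((\bar r/t)^\theta-1\big)M(\bar r).$$
Dividing by $\bar r-t$ and letting $t\uparrow\bar r$, we obtain $\bar r\,y(\bar r)\leq\theta M(\bar r)$. With $\bar\rho=\rho(\bar r)\leq\bar r$, it follows that
\begin{equation}\label{size}
\frac\lambda\theta\,\bar\rho^{\,-\theta}\leq u(\bar x)<M(r_0).
\end{equation}
In particular, $\bar\rho\geq\rho_0:=\big(\lambda/(\theta M(r_0))\big)^{1/\theta}$ and $y(\bar r)\leq\lambda\rho_0^{-k}$. These bounds do not depend on $T$.

\smallskip\noindent\emph{Conclusion.}
Let $C$ denote constants independent of $T$. The bound on $y(\bar r)$ gives $y(\bar r)^{p-1}\leq Cy(\bar r)^{q-1}$, and $y(\bar r)^{q-1}=\lambda^{q-1}\bar\rho^{\,1-N}$. Inserting \eqref{size} and \eqref{Lv} in \eqref{contact}, we find
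$$\bar\rho^{\,-s\theta-mk}\leq\frac CT\,\bar\rho^{\,-N}.$$
By \eqref{range2} and $\bar\rho\geq\rho_0$, this implies $T\leq C\rho_0^{\,s\theta+mk-N}$. Since $T$ can be taken arbitrarily large, we have a contradiction.
\end{proof}

\begin{rem}
The estimate $\bar r\,y(\bar r)\leq\theta M(\bar r)$ is the form taken at a contact point by the inequality $ru'+\theta u\geq0$, a familiar tool for radial supersolutions; see for instance \cite{CM}.
\end{rem}

\begin{proof}[\bf Proof of Theorem~\ref{t:grad}]
Assume \eqref{range}. Lemma~\ref{l:key} with $R_0=0$ gives \eqref{center} for $u$ and for all its translates. Hence $u$ is constant.

Assume now that \eqref{range} fails. Choose $\beta\in(q,N)$ so close to $N$ that
$$s(\beta-q)+m(\beta-1)\geq\beta(q-1).$$
This inequality forces $s+m>q-1$. For $\eps>0$ let
$$u(x)=\int_{|x|}^\infty a^{-1}\big(\eps t(1+t)^{-\beta}\big)\,{\rm d}t.$$
Since $a^{-1}(\tau)\leq\tau^{1/(q-1)}$ for $\tau\geq0$ and $\beta>q$, the integral converges. The function $u$ is positive, nonconstant and of class $C^1(\Rn)$, and with $C$ independent of $\eps$,
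$$|\nabla u|\leq\eps^{\frac1{q-1}}(1+r)^{-\frac{\beta-1}{q-1}},\qquad u\leq C\eps^{\frac1{q-1}}(1+r)^{-\frac{\beta-q}{q-1}}.$$
Therefore $u^s|\nabla u|^m\leq C\eps^{\frac{s+m}{q-1}}(1+r)^{-\beta}$. On the other hand, $A(\nabla u)=-\eps x(1+r)^{-\beta}$ is Lipschitz in $\Rn$, and
$$\cL u=\eps\Big(N-\frac{\beta r}{1+r}\Big)(1+r)^{-\beta}\geq\eps(N-\beta)(1+r)^{-\beta}.$$
As $s+m>q-1$, the function $u$ solves \eqref{Psm} in $\Rn$ when $\eps$ is small.
\end{proof}

\begin{rem}
For $s=0$ and $p-1<m\leq\frac{N(q-1)}{N-1}$, it is observed in \cite[Corollary 5.1]{BBF} that no sign condition on $u$ is needed. A steeper barrier gives this as well. In the proof of Lemma~\ref{l:key}, put $\ell=\rho/r\in(0,1]$ and $n=\max\{k,\frac1{m-p+1}\}$, and take $y=\lambda r^{-k}\ell^{-n}$ with $\lambda$ small and independent of $T$. Since $M$ is bounded on $[r_0,r_0e^T]$, we obtain \eqref{contact} as before. Now $y'/y=-k/r+n/(T\rho)$, so \eqref{Lv} holds with $n$ in place of $k$. Moreover $1/\rho\leq C\min\{y^{1/k},y^{1/n}\}$ and $p-1+\frac1n\leq m\leq q-1+\frac1k$. Considering $y\leq1$ and $y\geq1$ separately, we get $\cL v\leq Cy^m/T$, which contradicts \eqref{contact} for large $T$. So $M$ is nondecreasing, and $u$ is constant as above.
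\end{rem}

\begin{proof}[\bf Proof of Theorem~\ref{t:power}]
Inequality \eqref{Ps} is \eqref{Psm} with exponents $(s-1,0)$, and for these exponents \eqref{range} says precisely that $s\leq q_*$. If $1<s\leq q_*$, then $M$ is nondecreasing by Lemma~\ref{l:key}, and $u\equiv0$ by Lemma~\ref{l:ext}. If $s>q_*$, we restrict to $\Omega$ the positive solution given by Theorem~\ref{t:grad}.
\end{proof}

\end{document}
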